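# Signaling Resolve with Imperfect Commitment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawada, Boleslavsky, Ramsay, and Shadmehr (2026) show that a defender who commits in advance to a money-burning rule earns more, and fights less, than one who relies on limited audience costs. They assume convex interim payoffs, two defender types, and perfect commitment. We determine how far the result extends without these assumptions. For arbitrary distributions of both sides' valuations, every audience-cost equilibrium with costly bluffing and no tied hands is beaten on both counts by a cheap two-signal rule that need not always bind. With two types, it suffices that the rule bind more often than the low type refrains from bluffing, and this threshold is sharp. If audience costs can tie some type's hands, the payoff ranking can reverse. For two types we also solve the design problem at every level of commitment. Under Myerson regularity the solution has two regimes, and the probability of war jumps up when the defender switches from one to the other.

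## 1 Introduction

Alert systems and mobilization plans tell a government in advance which costly steps to take as a crisis develops. An adversary who knows the plan can read the government's resolve from the steps it observes. But plans can be overridden, and a leader who does not intend to fight has good reason to override one that would expose him. How reliable must a plan be before it is worth having?

Sawada, Boleslavsky, Ramsay, and Shadmehr (2026, henceforth SBRS) study plans that are never overridden. In a two-type version of Fearon's (1997) model with convex interim payoffs, the best plan reveals resolve using the cheapest available signal (their Proposition 2). When audience costs are too small to stop bluffing, this plan gives the defender a higher payoff and produces less war (their Propositions 7 and 8). They leave imperfect commitment as an open problem.

We show that the advantage over audience costs does not rest on convexity, on perfect commitment, or on the number of types. It rests on whether audience costs make anyone fight who otherwise would not. If they do not, they only transmit information, and they charge the bluffers for it. A rule can transmit slightly better information without the charge, and both states gain. If audience costs do tie some type's hands, they do something that burning money cannot. There is then always a uniform distribution of challengers under which audience costs pay the defender more, even though they fail to stop bluffing.

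We also find the best rule when it binds only with probability $\chi$. With two types and a regular distribution of challengers, there are two candidates. The defender either burns enough money to stop all imitation, or burns almost nothing and tolerates bluffing. Stronger commitment eventually makes the second plan more profitable, and war becomes more likely at the switch. In an example of SBRS, there are levels of commitment at which the best rule is worse than audience costs on both counts.

Our main contribution is thus to extend the comparison in SBRS to its boundary (Propositions 4 and 5) and to solve their design problem under imperfect commitment (Propositions 2, 3, and 6). Commitment to costly signals is due to Boleslavsky and Shadmehr (2023), who build on Kamenica and Gentzkow (2011). We take the model of a randomly binding rule from Min (2021), Fréchette, Lizzeri, and Perego (2022), and Lipnowski, Ravid, and Shishkin (2022), in which messages are free. Our program resembles the capped value function of the last paper. Here the cap is enforced by burning money, and it leaves a surplus to the type with more at stake. Liu and Yu (2024) study money burning through a mediator when the sender's preferences do not depend on the state. For other models of limited audience costs, see Tarar and Leventoğlu (2013) and Kurizaki and Whang (2015).

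## 2 Model

A defender holds a prize that it values at $\omega>0$, drawn from a distribution $G$ with finite mean. A challenger values the prize at $v_c\sim F$. Valuations are independent and private. The defender sends a signal $s$, the challenger decides whether to attack, and an attacked defender fights or concedes. The defender wins a war with probability $p\in(0,1)$, and war costs the two sides $c_d,c_c>0$.

Without an attack, the payoffs of the defender and the challenger are $(\omega,0)$. After a concession they are $(0,v_c)$. After a war they are $(W(\omega),(1-p)v_c-c_c)$, where $W(\omega)=p\omega-c_d$. There are two settings.

- **Burning money.** The signal lies in a finite set $S^b=\{0<s_1<s_2<\cdots\}$, and the defender always pays it.
- **Audience costs.** The signal lies in a finite set that contains $0$ and has maximum $\bar s>0$. The defender pays it only after conceding.

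An indifferent defender fights. A type is *resolute* if $W(\omega)\ge0$, which has probability $\mu_0\in(0,1)$. Let $v_1=c_c/(1-p)$ and $F_1=F(v_1)$. We assume that $F$ is continuous, that $F(0)=0$, and that $F$ has a continuous positive density $f$ on $(0,v_1)$. A challenger who expects a fight with probability $\mu$ is deterred with probability
$$\phi(\mu)=F\Big(\frac{\mu c_c}{1-\mu p}\Big),$$
which increases strictly from $0$ to $F_1$. We write $x_s$ for the probability of deterrence after signal $s$.

A type's *stake* is $d(\omega)=\omega-\max\{W(\omega),0\}$. Resolute stakes are at least $c_d/p$, and irresolute stakes are smaller. We measure the defender's payoff net of $\max\{W(\omega),0\}$, so burning $s$ yields $x_sd(\omega)-s$. Let $Z=\mathbb E[d(\omega)\mathbf 1\{W(\omega)\ge0\}]$.

In the burning-money setting, the defender announces a rule from types to distributions over signals before learning $\omega$. With probability $\chi\in[0,1]$, independently of the valuations, the defender is *bound* and follows the rule. Otherwise it is *free* and chooses $s$ knowing $\omega$. The challenger sees the rule and the signal, but not whether the defender is bound. SBRS study $\chi=0$ and $\chi=1$. There is no rule in the audience-cost setting.

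A *burning-money equilibrium* is a rule together with a perfect Bayesian equilibrium of the game that follows. As in SBRS, the defender obtains its preferred equilibrium. Unused signals are attributed to irresolute types. When $\chi>0$, our constructions can be perturbed by sending a few bound irresolute types to each unused signal. Refinements such as D1 (Banks and Sobel 1987) therefore do not affect our strict comparisons.

We say that one equilibrium **beats** another if it gives the defender a strictly higher ex ante payoff and has a strictly lower probability of war.

## 3 Burning Money

### 3.1 Perfect Commitment

In the *revealing rule*, the resolute and irresolute types send different signals. The less likely group sends $s_1$ and the other sends $0$.

**Proposition 1 (Revealing Resolve).** *Let $\chi=1$. Let $\Omega$ be a set of types containing both groups, let $h$ be the infimum of its resolute stakes, and let $\ell$ be the supremum of its irresolute stakes. The revealing rule is optimal for every $G$ on $\Omega$ if and only if*
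$$\phi(\mu)\big(\mu h+(1-\mu)\ell\big)\le \mu hF_1-s_1\min\{\mu,1-\mu\}\quad\text{for all }\mu\in[0,1].\tag{1}$$

The assumptions of Proposition 2 in SBRS imply (1), and our proof adapts theirs. The condition also covers a continuum of types. If $F$ is uniform on an interval containing $[0,v_1]$, it holds for every $\Omega$ whenever $s_1\le c_dF_1/(2-p)$.

### 3.2 Imperfect Commitment

Now let there be two types, a resolute high type with stake $h$ and an irresolute low type with stake $\ell<h$. We describe a signal by its *bluffing ratio* $r$, the mass of low types who send it per unit of high types. Define
$$r_0=\frac{1-\mu_0}{\mu_0},\qquad \underline r=(1-\chi)r_0,\qquad \psi(r)=F\Big(\frac{c_c}{1-p+r}\Big),\qquad g(r)=\psi(r)(h+\ell r).$$
A signal with ratio $r$ deters with probability $\psi(r)$. Its senders together earn $g(r)$ per unit of high types, before signaling costs. In the two-type model we divide ex ante payoffs by $\mu_0$. Let $V(\chi)$ be the supremum of this payoff over finite signal sets and burning-money equilibria.

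Two plans are equilibria for every $F$.

- **Costly separation.** High types burn $F_1\ell$ and low types burn nothing. The payoff is $(h-\ell)F_1$.
- **Cheap bluffing at ratio $r\in[\underline r,r_0]$.** All high types and all free defenders send $0$. Enough bound low types join them to make the ratio $r$, and the rest send $s_1$. The payoff is $g(r)-(r_0-r)s_1$.

In the second plan, burning money signals weakness, as in the reversal of meaning found by SBRS. No free defender wants to deviate, because the most convincing signal is also the cheapest.

For $b\ge0$ and a finitely supported distribution $P$ of ratios $r\in[0,\infty)$, let
$$J(P,b)=\mathbb E_P\big[(h-\ell)\psi(r)+\ell(1+r)\psi(\max\{r,b\})\big].$$

**Proposition 2 (Burning Money with Imperfect Commitment).** *For every $F$ and every $\chi\in[0,1]$, $V(\chi)$ is the larger of $(h-\ell)F_1$ and the supremum of $J(P,b)$ subject to*
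$$\mathbb E_P[r]\le r_0,\tag{2}$$
$$\mathbb E_P[r\,\mathbf 1\{r\le b\}]\ge\underline r,\tag{3}$$
$$P(\min\operatorname{supp}P)\ge1-\chi.\tag{4}$$
*Four signals suffice to approach $V(\chi)$.*

Here $P$ describes the signals of the high type, and $\ell\psi(b)$ is the payoff of a free low type. Signals with a ratio below $b$ are priced to hold that type to this payoff. Constraint (3) makes room for the free low types, and (4) makes room for the free high types.

Call $F$ *regular* if $1/F(v)$ is a convex function of $1/v$ on $(0,v_1)$, or equivalently if $1/\psi$ is convex. This is Myerson's (1981) condition for the distribution of $1/v_c$ on the relevant range. It holds for every log-concave density, including every exponential, and for lognormals with $\sigma^2\le2$ (Appendix A). It does not imply the convexity assumed by SBRS.

**Proposition 3 (Two Regimes).** *If $F$ is regular, then $g$ increases up to some $r^*\in[0,\infty]$ and is nonincreasing afterward, and*
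$$V(\chi)=\max\Big\{(h-\ell)F_1,\ \max_{\underline r\le r\le r_0}g(r)\Big\}.\tag{5}$$
*The inner maximum is attained at $r_\chi=\min\{r_0,\max\{r^*,\underline r\}\}$.*

*Conversely, suppose $F$ has a continuous positive density on $(0,\bar v)$ and $1/F(v)$ is not convex in $1/v$ there. Then (5) fails for some $c_c$, some pair of types, some $\mu_0$, and some $\chi\in(0,1)$.*

Thus one of the two plans is optimal, and any signal set containing $F_1\ell$ comes within $r_0s_1$ of $V(\chi)$. The function $g$ is the profit of a monopolist with price $r$ and demand $\psi$, and imperfect commitment acts as a price floor. The floor does not bind once $\chi\ge1-r^*/r_0$. At $\chi=1$ the solution is a censorship rule of the kind studied by Kolotilin, Mylovanov, and Zapechelnyuk (2022).

## 4 Audience Costs

We return to an arbitrary $G$. An audience-cost equilibrium *ties hands* if, with positive probability, an irresolute type sends some $s\ge-W(\omega)$ and so becomes willing to fight. Let $C$ be the expected audience cost paid in the equilibrium. The results below apply to all perfect Bayesian equilibria, refined or not.

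### 4.1 Bluffing without Tied Hands

Call a signal a *threat* if resolute types send it. They never pay audience costs, so every threat achieves the highest available deterrence, denoted $x^t$. Let $q$ be the probability that an irresolute type sends a threat. Let $\omega_B$ be the mean valuation of these bluffers, and let $\omega_I$ be the mean valuation of all irresolute types.

**Proposition 4 (Audience Costs versus Burning Money).**

*(a) Let $F$ and $G$ be arbitrary, and take an audience-cost equilibrium that ties no hands. Suppose*
$$\chi>1-q\qquad\text{and}\qquad(1-\mu_0)\big[(1-\chi)x^t(\omega_B-\omega_I)+(1-q)s_1\big]<C.\tag{6}$$
*Then a burning-money equilibrium using only $0$ and $s_1$ beats it, and also gives the challenger a strictly higher ex ante payoff.*

*(b) The threshold $1-q$ cannot be lowered. Fix two types, a prior, $\bar s<-W(\omega^L)$ where $\omega^L$ is the low type, $q\in(0,1)$, and $\chi\le1-q$. For some $F$, an audience-cost equilibrium with bluffing probability $q$ and no tied hands is not beaten by any burning-money equilibrium, whatever $S^b$ is.*

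To compare with SBRS, take two types and suppose $\bar s<-W(\omega^L)$ and $\bar s/(\ell+\bar s)<F_1$. By their Proposition 5, in the unique D1 outcome the high type sends $\bar s$, and the low type sends $\bar s$ with probability $q$ and $0$ otherwise. Here
$$q=1\ \text{ if }\ \psi(r_0)\ge\frac{\bar s}{\ell+\bar s},\qquad\text{and otherwise}\qquad\psi(qr_0)=\frac{\bar s}{\ell+\bar s}.\tag{7}$$
Since $\omega_B=\omega_I$, condition (6) becomes
$$\chi>1-q\qquad\text{and}\qquad(1-q)s_1<q(1-x^t)\bar s.$$
When the types pool ($q=1$), any positive amount of commitment and any $s_1$ suffice.

When $q<1$ and $\chi=1$, the revealing rule also beats audience costs under SBRS's condition $s_1<(F_1-x^t)h$, for every $F$. Their Proposition 7 therefore holds with their Assumptions 1(i) and 1(ii-b) deleted.

### 4.2 Tied Hands

One might hope that commitment wins whenever audience costs fail to stop bluffing. The next result shows when this is true.

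**Proposition 5 (The Boundary of the Comparison).** *Fix $G$.*

*(a) Suppose $\Pr(-\bar s\le W(\omega)<0)=0$. For every $F$, every audience-cost equilibrium with $C>0$ is beaten if $\chi$ is close enough to $1$ and $s_1$ is small enough.*

*(b) Suppose $\Pr(-\bar s<W(\omega)<0)>0$ and $\Pr(W(\omega)<-\bar s)>0$. There is a uniform $F$ under which no audience-cost equilibrium reveals whether the defender will fight, yet a D1 equilibrium with $C>0$ pays the defender strictly more than every burning-money equilibrium, for all $\chi$ and $S^b$.*

*(c) For every $F$ there is $\bar s_0>0$ with the following property. If $\bar s<\bar s_0$, every audience-cost equilibrium with $C>0$ is beaten if $\chi$ is close enough to $1$ and $S^b$ contains two small enough positive signals.*

Suppose $G$ has no atom at $W(\omega)=-\bar s$ and gives positive probability to $W(\omega)<-\bar s$. Parts (a) and (b) then say that the SBRS ranking holds for all challenger distributions if and only if audience costs cannot tie any type's hands. With two types, an audience cost that permits bluffing cannot tie hands. With three types or a continuum, it can do both. Part (c) shows that small enough audience costs still lose.

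## 5 Probability of War

Proposition 4 supplies a rule that is both more profitable and more peaceful than audience costs. The rule that the defender likes best need not be more peaceful. We return to two types and the notation of Proposition 3.

**Proposition 6 (Commitment and War).** *Suppose $F$ is regular and $g$ is constant on no interval. There is $\chi^*\in[0,1)$ such that $g(r_\chi)<(h-\ell)F_1$ for $\chi<\chi^*$ and $g(r_\chi)>(h-\ell)F_1$ for $\chi>\chi^*$. It is positive if and only if $g(r_0)<(h-\ell)F_1$. Along any sequence of burning-money equilibria whose payoffs approach $V(\chi)$, the probability of war converges to*
$$\mu_0(1-F_1)\ \text{ if }\chi<\chi^*,\qquad \mu_0\big(1-\psi(r_\chi)\big)\ \text{ if }\chi>\chi^*.$$

If $\chi^*>0$, the probability of war is at its minimum below $\chi^*$, jumps up at $\chi^*$, and weakly declines afterward. SBRS find the same probability of war with no commitment and with perfect commitment. That equality does not extend to the levels in between.

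Propositions 3 and 6 give a complete comparison with the audience-cost equilibrium (7), in the limit of rich signal sets. Optimal money burning pays more if and only if
$$V(\chi)>g(qr_0)-qr_0\big(1-\psi(qr_0)\big)\bar s.$$
For $\chi\ne\chi^*$, it produces less war if and only if $\chi<\chi^*$ or $r_\chi<qr_0$.

For example, take the primitives of Figure 2(b) in SBRS: valuations $0.8$ and $3$, $p=0.6$, $c_d=1.5$, $c_c=0.4$, and $v_c\sim U[0,1.5]$. Set $\mu_0=1/2$ and $\bar s=0.8$. Then $h=2.7$, $\psi(r)=4/(6+15r)$, $r^*=0$, and $q=2/15$. Audience costs yield a payoff of $1.35$, and costly separation yields $19/15$. Relative to audience costs, the optimal rule performs as follows.

| Commitment | Optimal plan | Defender's payoff | War |
|---|---|---|---|
| $\chi<63/79$ | costly separation | lower | less |
| $63/79<\chi<287/341$ | cheap bluffing | lower | more |
| $287/341<\chi<13/15$ | cheap bluffing | higher | more |
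| $\chi>13/15$ | cheap bluffing | higher | less |

At $\chi^*=63/79$, the probability of war jumps from $1/6$ to about $0.28$. Under audience costs it is $1/4$.

## 6 Conclusion

A signaling rule can improve on audience costs that only transmit information, whatever the distributions of valuations, and it need not be perfectly reliable to do so. It can lose to audience costs that change who fights. A moderately reliable rule can also cause more war than no rule at all, because it leads the defender to give up costly separation.

We have not solved the design problem for many types, except under perfect commitment and condition (1). With more types, the defender may gain by giving higher stakes more convincing signals, as the proof of Proposition 5(c) shows. That problem remains open.

## References

Banks, J., and J. Sobel. 1987. "Equilibrium Selection in Signaling Games." *Econometrica* 55.

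Boleslavsky, R., and M. Shadmehr. 2023. "Signaling with Commitment." arXiv:2305.00777.

Ewerhart, C. 2013. "Regular Type Distributions in Mechanism Design and ρ-Concavity." *Economic Theory* 53.

Fearon, J. 1997. "Signaling Foreign Policy Interests: Tying Hands versus Sinking Costs." *Journal of Conflict Resolution* 41.

Fréchette, G., A. Lizzeri, and J. Perego. 2022. "Rules and Commitment in Communication: An Experimental Analysis." *Econometrica* 90.

Kamenica, E., and M. Gentzkow. 2011. "Bayesian Persuasion." *American Economic Review* 101.

Kolotilin, A., T. Mylovanov, and A. Zapechelnyuk. 2022. "Censorship as Optimal Persuasion." *Theoretical Economics* 17.

Kurizaki, S., and T. Whang. 2015. "Detecting Audience Costs in International Disputes." *International Organization* 69.

Lipnowski, E., D. Ravid, and D. Shishkin. 2022. "Persuasion via Weak Institutions." *Journal of Political Economy* 130.

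Liu, Y., and Y. Yu. 2024. "Money Burning Improves Mediated Communication." arXiv:2411.19431.

Min, D. 2021. "Bayesian Persuasion under Partial Commitment." *Economic Theory* 72.

Myerson, R. 1981. "Optimal Auction Design." *Mathematics of Operations Research* 6.

Rayo, L., and I. Segal. 2010. "Optimal Information Disclosure." *Journal of Political Economy* 118.

Sawada, H., R. Boleslavsky, K. Ramsay, and M. Shadmehr. 2026. "Designing Signals for Deterrence." arXiv:2609.14625.

Tarar, A., and B. Leventoğlu. 2013. "Limited Audience Costs in International Crises." *Journal of Conflict Resolution* 57.

## Appendix A: Additional Model Details

The following is Ewerhart's (2013) sufficient condition, applied to $1/v_c$. We include the short proof.

**Lemma 1.** *If $f^{-1/2}$ is convex on $(0,v_1)$, then $F$ is regular.*

*Proof.* The derivative of $1/F(v)$ with respect to $1/v$ is $v^2f(v)/F(v)^2$, and we need it to be nonincreasing in $v$. Its logarithm is locally absolutely continuous. So it suffices to show $f/F\ge1/v-a$ wherever $a=-f'(v)/(2f(v))$ exists.

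This is immediate if $av\ge1$. Otherwise, convexity gives $f(v-t)\le f(v)(1-at)^{-2}$ for $0<t<v$. Integrating yields $F(v)\le f(v)v/(1-av)$, as required. ∎

If $f$ is log-concave, then $f^{-1/2}=\exp(-\frac12\log f)$ is convex. For a lognormal with parameters $(m,\sigma^2)$, the second derivative of $f^{-1/2}$ has the sign of $y^2-y+1/(2\sigma^2)$, where $y=\frac12+(\log v-m)/(2\sigma^2)$. This is nonnegative when $\sigma^2\le2$.

## Appendix B: Proofs

**Proof of Proposition 1.** Take any rule and a used signal $s$ with posterior $\mu$. Let $\bar h\ge h$ and $\bar\ell\le\ell$ be the mean stakes of its resolute and irresolute senders. By (1), the payoff conditional on $s$ falls short of $\mu\bar hF_1$ by
$$\mu\bar h\big(F_1-\phi(\mu)\big)-(1-\mu)\bar\ell\phi(\mu)+s\ \ge\ s_1\min\{\mu,1-\mu\}+s.$$
If signal $0$ is unused or has posterior at most $1/2$, the shortfall is at least $s_1\mu$ at every used signal. Otherwise it is at least $s_1(1-\mu)$ at every used signal. Averaging bounds the payoff by $F_1Z-s_1\min\{\mu_0,1-\mu_0\}$, which the revealing rule attains.

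Conversely, if (1) fails at $\mu$, then $\mu\in(0,1)$, and it also fails for two types in $\Omega$ with stakes near $h$ and $\ell$. Give the resolute one probability $\mu$. Always sending $0$ then pays strictly more than the revealing rule.

For uniform $F$, we have $\phi(\mu)=F_1\mu(1-p)/(1-p\mu)$. Since $h\ge c_d/p\ge\ell$,
$$\mu hF_1-\phi(\mu)\big(\mu h+(1-\mu)\ell\big)\ge\frac{c_dF_1\mu(1-\mu)}{1-p\mu}\ge\frac{c_dF_1}{2-p}\min\{\mu,1-\mu\}.\tag{8}$$
This proves the claim made after the proposition. ∎

The two-type proofs use the following bounds.

**Lemma 2.** *Take any burning-money equilibrium, with payoff $U$. Let $P$ be the distribution of the bluffing ratio of the high type's signal, $D=\mathbb E_P\psi(r)$, and $u=\max_s(\ell x_s-s)\in[0,\ell F_1]$. The probability of war is $\mu_0(1-D)$, constraint (2) holds, and*
$$U\le\mathbb E_Pg(r),\qquad U\le(h-\ell)D+(1+r_0)u.\tag{9}$$
*If $u>0$ and $b$ solves $\ell\psi(b)=u$, then (3) holds and $U\le J(P,b)$.*

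*Proof.* Only high types fight, which gives the probability of war. The mass of low types at signals with ratio $r$ is $\mu_0rP(r)$, and their total mass is $\mu_0r_0$. This gives (2).

Signals sent only by low types yield at most zero, so ignoring costs gives the first bound in (9). At signal $s$, a low type gets at most $u$ and a high type gets at most $(h-\ell)x_s+u$. This gives the second bound.

Now let $u>0$. A signal with ratio $r$ costs at least $\ell\max\{\psi(r)-\psi(b),0\}$. Subtracting $1+r$ times this amount from $g(r)$ gives the integrand of $J$. Free low types earn $u$, so they use only signals with $r\le b$. Their mass is $\mu_0\underline r$, which gives (3). ∎

**Proof of Proposition 2.**

**Step 1** (Upper bound). If $u=0$, then $U\le(h-\ell)F_1$ by (9). Let $u>0$. If $\chi=1$, constraint (4) is vacuous and Lemma 2 suffices.

Let $\chi<1$. Among the signals used by free high types, let $s'$ have the largest ratio, $r'$. If $s''$ is used by free low types, adding the two incentive constraints gives $(h-\ell)(x_{s'}-x_{s''})\ge0$. Hence $r'\le b$.

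Replace all atoms of $P$ in $[0,r']$ by one atom at their mean $r''\le r'$, and call the result $P'$. Constraints (2) and (3) are unchanged. The new atom contains all free high types, so (4) holds.

In the equilibrium, no low type earns more than $u$, and no high type earns more than
$$hx_{s'}-s'\le(h-\ell)\psi(r'')+u.$$
The merged signals therefore yield at most $(h-\ell)\psi(r'')+(1+r'')u$ per unit of high types. This is the integrand of $J$ at $r''$, so $U\le J(P',b)$.

**Step 2** (Four signals). Fix a feasible $(P,b)$ and reoptimize the probabilities on the support of $P$. This is a linear program with one equality and three inequalities. A basic optimal solution has at most four positive variables, counting slacks. So $P$ may be taken to have at most four atoms, and at most three if (2) is slack.

Next, lower $b$ to the largest atom not exceeding it. If there is none, raise $b$ to the smallest atom. This preserves feasibility and does not reduce $J$.

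**Step 3** (Implementation). Give each atom $r\le b$ the signal $\ell(\psi(r)-\psi(b))$. These signals are distinct and include $0$. Give each remaining atom, and the leftover low types if (2) is slack, a new positive signal below $\varepsilon$. Send a mass $\mu_0P(r)$ of high types and a mass $\mu_0rP(r)$ of low types to the signal of atom $r$.

A free low type earns $\ell\psi(b)$ at every atom $r\le b$ and less elsewhere. A free high type does best at the smallest atom. By (3) and (4), all free defenders can be placed at their best signals. The remaining masses, divided by $\chi$, define the rule; if $\chi=0$, nothing remains. The payoff tends to $J(P,b)$ as $\varepsilon\to0$. Finally, costly separation attains $(h-\ell)F_1$. ∎

**Proof of Proposition 3.** The two plans show that $V(\chi)$ is at least the right side of (5). Let $K=1/\psi$, which is convex and strictly increasing.

**Step 1** (Shape of $g$). We have $g'=N/K^2$, where $N=\ell K-(h+\ell r)K'$. For $r<r'$, convexity gives $K(r')-K(r)\le(r'-r)K'(r')$, and hence
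$$N(r')-N(r)\le(h+\ell r)\big(K'(r)-K'(r')\big)\le0.$$
So there is $r^*$ such that $g'>0$ on $(0,r^*)$ and $g'\le0$ afterward. On $(0,r^*)$, $g'$ is strictly decreasing. Therefore $\bar g(r)=g(\min\{r,r^*\})$ is concave, nondecreasing, and at least $g$.

**Step 2** (The case $r^*\ge\underline r$). By (9), Jensen's inequality, and (2),
$$U\le\mathbb E_P\bar g(r)\le\bar g(r_0)=g(r_\chi).$$

**Step 3** (The case $r^*<\underline r$). If $u=0$, use (9). Otherwise let $\bar r=\mathbb E_P[r\mid r\le b]$. By (3), this is well defined and $\underline r\le\bar r\le b$. Put $\lambda=\psi(b)/\psi(\bar r)\in(0,1]$.

For $r\le b$,
$$F_1-\psi(r)=\psi(r)\big(F_1K(r)-1\big)\ge\psi(b)\big(F_1K(r)-1\big).$$
Jensen's inequality for $K$ then gives
$$F_1-\mathbb E_P[\psi(r)\mid r\le b]\ge\psi(b)\big(F_1K(\bar r)-1\big)=\lambda\big(F_1-\psi(\bar r)\big).$$
Conditional on $r\le b$, the integrand of $J$ therefore has mean at most
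$$(h-\ell)\big[(1-\lambda)F_1+\lambda\psi(\bar r)\big]+\ell(1+\bar r)\lambda\psi(\bar r)=(1-\lambda)(h-\ell)F_1+\lambda g(\bar r).$$
For $r>b$, the integrand is $g(r)\le g(\bar r)$. With $\theta=1-(1-\lambda)P(r\le b)\in[\lambda,1]$, we obtain
$$U\le(1-\theta)(h-\ell)F_1+\theta g(\bar r).\tag{10}$$
Since $g(\bar r)\le g(\underline r)=g(r_\chi)$, this proves (5).

**Step 4** (Necessity). If $y\mapsto1/F(1/y)$ is not convex, there is a point $y_0>1/\bar v$ from which its chord slopes to the right are not nondecreasing. Choose $c_c$ so that $v_1=1/y_0$. Then the positive function
$$R(r)=\frac{F_1K(r)-1}{r}$$
satisfies $R(a)>R(a')$ for some $0<a<a'$. Choose $a''\in(a,a')$ such that $R>R(a')$ on $[a,a'']$. Choose $r_0\ge a'$ with $a/r_0\le1-a/a''$, and set $\chi=1-a/r_0$, so that $\underline r=a$.

Let $b$ minimize $R$ on $[a,r_0]$. Then $b>a''$ and $R(b)<R(a)$. It follows that $rR(r)/(1+r)>aR(b)/(1+a)$ on all of $[a,r_0]$. Every ratio $h/\ell>1$ arises from some pair of types, so we can arrange that
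$$\frac{aR(b)}{1+a}<\frac{\ell}{h-\ell}<\min_{a\le r\le r_0}\frac{rR(r)}{1+r}.$$
Since
$$g(r)-(h-\ell)F_1=\psi(r)\big[\ell(1+r)-(h-\ell)rR(r)\big],$$
the right side of (5) equals $(h-\ell)F_1$.

Now let $P(b)=a/b$ and $P(0)=1-a/b$. Then $\mathbb E_P[r]=a$ and $P(0)\ge1-a/a''\ge1-\chi$, so (2)–(4) hold. Moreover,
$$J(P,b)=(h-\ell)F_1+\psi(b)\big[\ell(1+a)-(h-\ell)aR(b)\big]>(h-\ell)F_1.$$
By Proposition 2, (5) fails. ∎

**Proof of Proposition 4.**

**Step 1** (The audience-cost outcome). Let $x(z)=\psi(zr_0)$, with $r_0=(1-\mu_0)/\mu_0$. All threats deter equally, so they have the same posterior. No hands are tied, so $x^t=x(q)$ and all other used signals have posterior zero. The probability of war is $\mu_0(1-x(q))$, and the defender's payoff is
$$x(q)\big[Z+(1-\mu_0)q\omega_B\big]-C.$$

**Step 2** (The rule). Let $\beta(\omega)$ be the probability that irresolute type $\omega$ sends a threat. For $z\in[1-\chi,q]$, set
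$$\alpha=\frac{z-1+\chi}{\chi q}\in[0,1].$$
Resolute types and free defenders send $0$. A bound irresolute type sends $0$ with probability $\alpha\beta(\omega)$ and sends $s_1$ otherwise.

An irresolute defender then sends $0$ with total probability $z$. So $x_0=x(z)$ and $x_s=0$ for $s>0$, and free defenders strictly prefer $0$. The defender's payoff is
$$x(z)\Big[Z+(1-\mu_0)\big((1-\chi)\omega_I+(z-1+\chi)\omega_B\big)\Big]-(1-\mu_0)(1-z)s_1.$$
At $z=q$, this exceeds the payoff in Step 1, by (6). By continuity, it still does for some $z<q$. The probability of war is then $\mu_0(1-x(z))<\mu_0(1-x(q))$.

A challenger with valuation $v$ earns
$$(1-\mu_0)v+\max\big\{\mu_0((1-p)v-c_c),\,-(1-\mu_0)zv\big\}.$$
Under audience costs it earns the same expression at $z=q$. Lowering $z$ weakly raises this payoff, and strictly raises it for the positive mass of challengers who were deterred. This proves (a).

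**Step 3** (Sharpness). Let $x^t=\bar s/(\ell+\bar s)$ and $r_1=qr_0+1$. For small $\varepsilon>0$, choose a smooth $\psi$ that has $\psi'<0$, tends to zero, is concave on $[0,r_1]$, and satisfies
$$\psi(0)=x^t+\varepsilon,\qquad\psi(qr_0)=x^t,\qquad\psi(r_1)=\varepsilon.$$
This defines $F$ on $(0,v_1]$. By (7), the audience-cost equilibrium has bluffing probability $q$, deterrence $x^t$, and payoff $hx^t$ per unit of high types.

Apply Lemma 2 to any burning-money equilibrium. If $u\le\ell\varepsilon$, then for small $\varepsilon$,
$$U\le(h-\ell)(x^t+\varepsilon)+(1+r_0)\ell\varepsilon<hx^t.$$
If $u>\ell\varepsilon$, then $b<r_1$. By (3), $\mathbb E_P\min\{r,r_1\}\ge\underline r\ge qr_0$. Concavity gives
$$D\le\mathbb E_P\psi(\min\{r,r_1\})\le\psi(qr_0)=x^t,$$
so the probability of war is not lower. ∎

**Proof of Proposition 5.**

**Step 1** (Part (a)). No equilibrium ties hands. Audience costs are paid only after threats, since any other positive signal would give its sender a negative payoff. Thus $C>0$ implies $q>0$, and (6) holds for $\chi$ near $1$ and small $s_1$.

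**Step 2** (Part (b): the distribution $F$). Call a type *weak* if $W(\omega)<-\bar s$, and *tieable* if $-\bar s\le W(\omega)<0$. Let $\omega_1$ be the essential supremum of the weak types, and let $\underline x=\bar s/(\omega_1+\bar s)$. For tieable types,
$$\underline x\omega+(1-\underline x)W(\omega)\ge\underline x\omega_1-(1-\underline x)\bar s=0,$$
with strict inequality when $W(\omega)>-\bar s$. Hence the integral $\gamma$ of the left side over tieable types is positive. Choose $F$ uniform on $[0,v_1/F_1]$, with
$$\underline x<F_1<\min\{1,\ \underline x+\gamma/Z\}.$$

By (8) and the argument for Proposition 1 with costs ignored, every burning-money equilibrium pays at most $F_1Z$. No audience-cost equilibrium reveals whether the defender will fight. If one did, weak types would get at most zero, and those near $\omega_1$ would gain by copying a threat, because $F_1>\underline x$.

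**Step 3** (Part (b): the equilibrium). Let all resolute and tieable types, of total mass $A$, send $\bar s$. If a mass $z$ of weak types joins them, deterrence is $y(z)=\phi(A/(A+z))$. A weak type then prefers $\bar s$ to conceding at no cost exactly when
$$\omega\ge w(z):=\frac{\bar s(1-y(z))}{y(z)}.$$
The correspondence
$$z\mapsto\big[\Pr(\text{weak},\,\omega>w(z)),\ \Pr(\text{weak},\,\omega\ge w(z))\big]$$
on $[0,1-A]$ has a closed graph and nonempty convex values, so it has a fixed point $z$. Since $w(0)<\omega_1$, we have $z>0$. Hence $w(z)\le\omega_1$, that is, $y(z)\ge\underline x$.

Let the top mass $z$ of weak types send $\bar s$ and the rest send $0$. The challenger expects a concession after every $s<\bar s$. By Step 2, tieable types are willing to send $\bar s$, so this is an equilibrium. It has $C>0$, and its payoff is at least $\underline xZ+\gamma>F_1Z$.

It also satisfies D1. Take an unused $s<\bar s$. A type that would fight after $s$ weakly gains from deviating only if deterrence is at least $y(z)$. At every such level, a weak type that sends $\bar s$ strictly gains. So D1 puts no weight on types that would fight.

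**Step 4** (Part (c): small audience costs). By part (a), we may assume that tieable types have positive probability for every $\bar s>0$. The irresolute types are then not all equal.

In any audience-cost equilibrium, let $x^t=\max_sx_s$. The payoff is at most $x^t\,\mathbb E d$, and the probability of war is at least $\mu_0(1-x^t)$. We claim that $\limsup x^t\le\phi(\mu_0)$ along any sequence of equilibria with $\bar s\to0$.

Suppose instead that $x^t\ge\phi(\mu_0)+2\varepsilon$ along a subsequence. Resolute types use only signals with $x_s=x^t$. An irresolute type can secure $x^t\omega-\bar s$, so it uses only signals with $x_s\ge x^t-\bar s/\omega$. With probability tending to one, therefore, $x_s\ge\phi(\mu_0)+\varepsilon$. The mean posterior probability of fighting then stays above $\mu_0$ by a fixed amount. But it is at most $\mu_0+\Pr(\text{tieable})$, which tends to $\mu_0$. This contradiction proves the claim.

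**Step 5** (Part (c): a better rule). It remains to beat the uninformative outcome, which has payoff $\phi(\mu_0)\mathbb Ed$ and deterrence $\phi(\mu_0)=\psi(r_0)$. We sort types by stake, in the spirit of Rayo and Segal (2010).

Split the resolute types at random into two equal pools. Put the upper half of the irresolute types in pool 1 and the lower half in pool 2. Both pools have ratio $r_0$, and their total stakes satisfy $Z_1>Z_2$. Now move an irresolute mass $\mu_0\eta/2$ from pool 1 to pool 2, and an irresolute mass $\kappa\mu_0\eta/2$ from pool 2 to a third pool. The first two ratios become $r_0-\eta$ and $r_0+(1-\kappa)\eta$.

Let $\rho=-\psi'(r_0)>0$. Average deterrence for resolute types rises by $\rho\kappa\eta/2+o(\eta)$. The payoff before signaling costs rises by at least
$$\eta\Big[\rho(Z_1-Z_2)-\frac{\kappa\mu_0c_d}{2p}\Big]+o(\eta).$$
Choose $\kappa>0$ small and then $\eta>0$ small, so that both changes are positive. Give the three pools the signals $0,s_1,s_2$.

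For $\chi$ near $1$, signal $0$ remains the most convincing, so free defenders choose it. Both gains persist if $s_2$ is small. Step 4 then supplies $\bar s_0$. ∎

**Proof of Proposition 6.** The function $g$ is now strictly decreasing beyond $r^*$. Hence $g(r_\chi)$ is continuous in $\chi$, equals $g(r_0)$ at $\chi=0$, and increases strictly while $\underline r>r^*$. After that it is constant at a value of at least $g(0)=hF_1$. This gives $\chi^*$.

Take a sequence of equilibria with $U\to V(\chi)$. By Lemma 2, it suffices to find the limit of $D$.

**Case 1** ($r^*\ge\underline r$). Here $V(\chi)=g(r_\chi)$. Let $L$ be a supporting line of $\bar g$ at $r_\chi$, taken horizontal if $r_\chi=r^*$. Otherwise $r_\chi=r_0$ and $L$ is increasing. In both cases, (2) gives $\mathbb E_PL(r)\le g(r_\chi)$, so by (9),
$$U\le g(r_\chi)-\mathbb E_P[L(r)-g(r)].$$
The gap $L-g$ is nonnegative and is bounded away from zero outside every neighborhood of $r_\chi$. This follows from strict unimodality if $r_\chi=r^*$, and from strict concavity near $r_\chi$ otherwise. So $r\to r_\chi$ in probability, and $D\to\psi(r_\chi)$.

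**Case 2** ($r^*<\underline r$ and $\chi<\chi^*$). Here $g(\bar r)\le g(\underline r)<(h-\ell)F_1=V(\chi)$. Along the terms with $u>0$, (10) forces $\theta\to0$, and hence $\lambda\to0$. Since $u=\ell\lambda\psi(\bar r)$, we get $u\to0$ along the whole sequence. Then (9) gives $D\to F_1$.

**Case 3** ($r^*<\underline r$ and $\chi>\chi^*$). Here $V(\chi)=g(\underline r)>(h-\ell)F_1$, so eventually $u>0$. Inequality (10) forces $\theta\to1$ and $\bar r\to\underline r$. By (3), $P(r\le b)\,\bar r\ge\underline r$, so $P(r\le b)\to1$. It follows that $\lambda\to1$, and so $b\to\underline r$.

Conditional on $r\le b$, both the upper bound and the mean of $r$ tend to $\underline r$. Thus $r\to\underline r=r_\chi$ in probability, and $D\to\psi(r_\chi)$. ∎
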